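# The Domain of the Fröhlich Hamiltonian up to the Collapse Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a particle coupled linearly to dispersionless phonons, Griesemer and Wünsch proved that the domain of the Hamiltonian is a dressed copy of the free domain, under a decay condition on the form factor. We determine how far this description extends. For radial form factors in dimension $d\ge2$ it holds, with a new explicit dressing and after energy renormalization, if and only if the Pekar functional is strictly stable. This includes scale-critical interactions, such as the contact interaction in the plane, up to the sharp coupling constant. At and beyond that constant the renormalized Hamiltonian still exists, but the dressed domain is only a core. The new dressing also gives the domain for every form-bounded interaction. The Gross transform does so if and only if a Morrey condition holds.

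## 1 Introduction

A particle in $\mathbb R^d$ interacting with optical phonons is described by the formal Hamiltonian
$$-\Delta+N+\int\big[\overline{v(k)}e^{ikx}a_k+v(k)e^{-ikx}a_k^*\big]\,dk .\tag{1}$$
Here $N$ counts the phonons and $v\in L^2_{\rm loc}(\mathbb R^d)$. Fröhlich's polaron is the case $d=3$, $v\propto|k|^{-1}$. Let $H_0=-\Delta+N$, and let $H_\Lambda$ be (1) with the integral restricted to $|k|\le\Lambda$. Griesemer and Wünsch [GW1] consider even $v$ and the conditions
$$\text{(v2)}\ \int\frac{|v(k)|^2}{1+k^2}dk<\infty,\qquad\text{(v3)}\ \lim_{K\to\infty}\sup_q\int_{|k|\ge K}\frac{|v(k)|^2}{1+(q-k)^2}dk=0 .$$
Under (v2) the interaction is form bounded and $H_\Lambda$ has a limit. Their main result, Theorem 3.7, states that under the stronger condition (v3) this limit has the domain
$$U^*D(H_0),\tag{2}$$
where $U$ is the Gross transform.

Our aim is to find the exact range of such a description. It is governed by the Pekar functional. For normalized $\psi\in H^1(\mathbb R^d)$ put $\hat\rho(k)=\int e^{-ikx}|\psi(x)|^2dx$ and $\mathcal P(\psi)=\int|v|^2|\hat\rho|^2dk$, and define
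$$\kappa:=\inf\Big\{\theta>0:\ \sup_\psi\big(\mathcal P(\psi)-\theta\|\nabla\psi\|^2\big)<\infty\Big\}\in[0,\infty].$$
We replace (v3) by a non-concentration condition (v4). It holds for every $v$ satisfying (v2), for every $v=O(|k|^{1-d/2})$, and for every radial $v$ with $\kappa<\infty$ in $d\ge2$. Under (v4) we show that $H_\Lambda+E_\Lambda$, with
$$E_\Lambda=\int_{|k|\le\Lambda}\frac{|v(k)|^2}{1+k^2}\,dk,$$
converges to a self-adjoint operator $H$. We construct an explicit operator $\Gamma$ with $\|\Gamma\|<1$ such that $(1+\Gamma)^{-1}D(H_0)$ is a core of $H$, and we prove
$$D(H)=(1+\Gamma)^{-1}D(H_0)\quad\Longleftrightarrow\quad\kappa<1\tag{3}$$
(Theorems 4.3 and 5.3). The operator $H$ is bounded below if $\kappa<1$ and unbounded below if $\kappa>1$.

The condition $\kappa<1$ does not come from our choice of dressing. For arbitrary $v$ with $\kappa\ge1$, no energy renormalization gives a norm-resolvent limit with domain in $D(N)$ (Theorem 5.4), whereas both (2) and the dressed domain in (3) lie in $D(N)$. For radial form factors in $d\ge2$ this gives a classification with no further hypothesis.

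For example, let $d=2$ and $v\equiv g$, so that $E_\Lambda$ diverges logarithmically. Then $\mathcal P(\psi)=4\pi^2g^2\|\psi\|_4^4$. Weinstein's sharp inequality [W] reads $\|\psi\|_4^4\le2\|Q\|_2^{-2}\|\nabla\psi\|^2\|\psi\|^2$, where $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. By scaling, $\kappa=8\pi^2g^2/\|Q\|_2^2$. So $H$ exists for all $g$, and it has the dressed domain exactly when $g^2<\|Q\|_2^2/8\pi^2$.

We also settle the range of the original formula. For even $v$ satisfying (v2),
$$D(H)=U^*D(H_0)\quad\Longleftrightarrow\quad\sup_{q\in\mathbb R^d,\,R\ge1}R^{-2}\int_{|k-q|\le R}|v(k)|^2dk<\infty\tag{4}$$
(Theorem 6.1). The reason for the restriction is that a slow particle can reach high momentum by emitting or by absorbing a phonon. The Gross transform removes the first process and doubles the second. Our dressing removes both.

Some questions are not decided here. We do not know whether $H$ is bounded below at the critical coupling of the example. We also do not claim that (v4) is necessary for non-radial $v$. Some such condition is needed, since Appendix B gives a form factor with $\kappa=0$ for which the conclusion fails.

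The closest later work on the domain is that of Lampart and Schmidt [LS], who use interior-boundary conditions. For constant dispersion they require $|v|\le C|k|^{-\alpha}$ with $\alpha>d/2-1$, which implies (v2). The form construction of [GW2], following Nelson [N], also requires (v2) in this case. The more singular couplings in [LS, GW2, L] rely on a growing dispersion relation, and the abstract theory of [P] assumes that the annihilation operator is $H_0$-bounded. On the probabilistic side, Bass and Chen [BC] found the Gagliardo–Nirenberg constant as the threshold for exponential integrability of planar self-intersection local time, a counterpart of the example above.

Our ansatz combines the boundary condition of [LS] with the frequency splitting of paracontrolled calculus [GIP], as used for the Anderson Hamiltonian in [AC]. The splitting here depends on the phonon number. This makes the high frequencies a small perturbation at every coupling and leaves the low frequencies to the strong-coupling method of Lieb and Thomas [LT].

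Section 2 fixes the hypotheses. Section 3 constructs $\Gamma$, and Section 4 constructs $H$. Section 5 proves that $\kappa<1$ is necessary, and Section 6 proves (4). The appendices contain a semiclassical bound and the counterexample.

## 2 Form factors and basic estimates

Let $\mathscr H=L^2(\mathbb R^d)\otimes\mathcal F$, where $\mathcal F$ is the symmetric Fock space over $L^2(\mathbb R^d)$. Put $p=-i\nabla$ and $P_R=1(|p|\le R)$. For $f\in L^2$ and $F_x(k)=e^{-ikx}f(k)$, the operators $a(F)$, $a^*(F)$ and $\phi(F)=a(F)+a^*(F)$ act pointwise in $x$. In the momentum representation, for $u$ with $n$ phonons,
$$\begin{aligned}(a(F)u)(p;k_2,\dots,k_n)&=\sqrt n\int\overline{f(k_1)}\,u(p-k_1;k_1,\dots,k_n)\,dk_1,\\ (a^*(F)u)(p;k_0,\dots,k_n)&=\frac1{\sqrt{n+1}}\sum_{l=0}^nf(k_l)\,u(p+k_l;k_0,\dots,\widehat{k_l},\dots,k_n).\end{aligned}\tag{5}$$
We have $\|a(F)u\|\le\|f\|\|N^{1/2}u\|$ and $\|a^*(F)u\|^2=\|a(F)u\|^2+\|f\|^2\|u\|^2$. For $\Lambda\ge1$ let $G_{\Lambda,x}(k)=e^{-ikx}v(k)1(|k|\le\Lambda)$. Then $H_\Lambda=H_0+\phi(G_\Lambda)$ is self-adjoint on $D(H_0)$.

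We often use the following form of Heinz's inequality. If $M$ is self-adjoint and strictly positive, and $B$ is symmetric on $D(M)$ with $\|Bu\|\le\|Mu\|$, then $\pm B\le M$.

Let $I_0=\{|k|\le1\}$ and $I_j=\{2^{j-1}<|k|\le2^j\}$ for $j\ge1$. Our hypothesis is the following.

**(v4)** There are $\gamma\in(0,\frac14]$, $C<\infty$ and a summable sequence $\varepsilon_j\ge0$ such that, for all $j\ge0$, $q\in\mathbb R^d$ and $R\ge1$,
$$\int_{I_j\cap\{|k-q|\le R\}}|v|^2\,dk\le4^j\sigma_j(R),\qquad\sigma_j(R):=C(2^{-j}R)^{2\gamma}+\varepsilon_j .$$

Taking $q=0$ and $R=2^j$ gives $\int_{I_j}|v|^2\le C4^j$.

**Lemma 2.1.** *(a) $\kappa\le C\limsup_j4^{-j}\int_{I_j}|v|^2$. In particular, (v4) implies $\kappa<\infty$, and (v2) implies $\kappa=0$.*

*(b) Condition (v4) holds if (v2) holds, if $v=O(|k|^{1-d/2})$ at infinity, or if $d\ge2$, $|v|$ is radial and $\kappa<\infty$.*

*Proof.* (a) Split $\psi$ at $|p|=|k|/2$ in $\hat\rho(k)=\langle\psi,e^{-ikx}\psi\rangle$. The term with two low parts vanishes, so $|\hat\rho(k)|\le2\|1(|p|>2^{j-2})\psi\|$ on $I_j$ for $j\geq1$. Now use $\sum_j4^j1(|p|>2^{j-2})\le Cp^2$, and use $|\hat\rho|\le1$ on finitely many shells.

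(b) Under (v2) take $\varepsilon_j=4^{-j}\int_{I_j}|v|^2$. In the other two cases the integral in (v4) is at most $C4^j\min(1,2^{-j}R)$. In the second case this is immediate. In the third, a Gaussian $\psi$ of width $2^{-j}$ in the definition of $\kappa$ gives $\int_{I_j}|v|^2\le C4^j$, and a ball of radius $R$ covers at most a fraction $C(R/r)^{d-1}$ of the sphere $|k|=r$. ∎

The next lemma is a variant of the bound of Frank and Schlein [FS].

**Lemma 2.2.** *If $f$ vanishes outside a set $I$, then*
$$\|a(F)P_Ru\|^2\le\Big(\sup_q\int_{|k-q|\le R}|f|^2\Big)\langle u,d\Gamma(1_I)u\rangle .$$

*Proof.* In (5) only $k_1\in I$ with $|p-k_1|\le R$ contribute. Apply the Cauchy–Schwarz inequality in $k_1$ and integrate over the other variables. ∎

## 3 The dressing transform

In this section and the next we assume (v4) and allow $\Lambda=\infty$. The construction has two parameters: a power of two $A\ge8$, and a number $c$ with
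$$c\ge A^4,\qquad\sum_{4^j\ge c}\varepsilon_j\le A^{-2}.\tag{6}$$
Constants $C$ do not depend on $A$, $c$, $\Lambda$ or the phonon number. Put
$$\mathcal N=N+c,\qquad L=p^2+\mathcal N,\qquad w=(L/\mathcal N)^{1/2},\qquad\mathcal M=\mathcal Nw^{1/2},$$
and let $Q_l=1(2^l\le w<2^{l+1})$ for $l\ge0$. We write $Q_{\le l}$ and $Q_{<l}$ for the partial sums.

We estimate operators on the $n$-phonon sector, with the notation
$$\|B\|_n=\|B\,1(N=n)\|,\qquad\nu=\sqrt{n+c},\qquad\lambda_j=2^j/\nu .$$
A *band operator* changes $N$ by at most a fixed amount. Its norm is comparable to $\sup_n\|B\|_n$. The quantities $\nu$ and $w$ are comparable on neighbouring sectors, so powers of $\mathcal N$ can be moved through band operators at the cost of a constant.

Let $v_j=v1_{I_j}1(|k|\le\Lambda)$. Let $a_j$, $a_j^*$ and $\phi_j$ be the operators of Section 2 for $f=v_j$, and let $N_j=d\Gamma(1_{I_j})$. Then
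$$\|a_j\|_n+\|a_j^*\|_n\le C\nu^2\lambda_j,\qquad\|a_jP_Ru\|\le2^j\sigma_j(R)^{1/2}\|N_j^{1/2}u\|.\tag{7}$$
We split $\phi(G_\Lambda)=S+Z$, where
$$S=\sum_j\phi_j\Pi_j,\qquad Z=\sum_j\phi_j(1-\Pi_j),\qquad\Pi_j=1(|p|\le2^{j-3})\,1(A^2\mathcal N\le4^j).$$
On the $n$-phonon sector, $Z=Z^{\rm lo}+Z^{\rm hi}$ with
$$Z^{\rm lo}=\sum_{\lambda_j<A}\phi_j,\qquad Z^{\rm hi}=\sum_{\lambda_j\ge A}\phi_j\,1(|p|>2^{j-3}).$$
On the range of $\phi_j\Pi_j$ we have $\frac382^j\le|p|\le\frac982^j$.

**Lemma 3.1.**

*(a) $\|Z^{\rm lo}\|_n\le CA\nu^2$ and $\|Z^{\rm lo}w^{-1}\|_n\le CA^{1-\gamma}\nu^2$.*

*(b) $\|Z^{\rm hi}w^{-s}\|_n\le CA^{1-s}\nu^2$ for $s=\frac32$ and $s=2$.*

*(c) $\|w^{1/2}L^{-1}S\|_n\le CA^{-1/2}$.*

*(d) $\|w^{-1}\phi_jw^{-1}\|_n\le CA^{-\gamma}\nu^2$ if $\lambda_j\ge A/4$.*

*Proof.* By (7), the $j$-th term is bounded by $C\nu^2\lambda_j$ in the first part of (a), by $C\nu^2\lambda_j^{1-s}$ in (b), and by $C\lambda_j^{-1/2}$ in (c). These are geometric sums.

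For $\lambda_j\ge1$ and $r\ge1$, (6) and (7) give
$$\|\phi_jP_{r\nu}\|_n\le2\|a_jP_{r\nu}\|_n+\|v_j\|\le C\nu^2\lambda_j\big((r/\lambda_j)^\gamma+A^{-1}\big).$$
Decompose $w^{-1}=\sum_lw^{-1}Q_l$ and take $r=2^{l+1}$. This yields
$$\|\phi_jw^{-1}\|_n\le C\nu^2\lambda_j(\lambda_j^{-\gamma}+A^{-1}).\tag{8}$$
Summing (8) over $1\le\lambda_j<A$, and using (7) for $\lambda_j<1$, completes (a).

In (d), the operator $\phi_j$ changes $p$ by more than $2^{j-1}$. So one of the two factors $w^{-1}$ acts on momenta $|p|\ge2^{j-2}$, where it is at most $C/\lambda_j$. For the other factor use (8) or its adjoint. ∎

The renormalization takes place in the second-order term
$$T=E_\Lambda-ZL^{-1}S=\sum_jT_j,\qquad T_j=e_j-ZL^{-1}\phi_j\Pi_j,\qquad e_j=\int\frac{|v_j|^2}{1+k^2}\,dk\le C .$$
On the range of $\phi_j\Pi_j$ we have $\Pi_i=1$ for $i\ge j+4$. Hence only the terms $i\le j+3$ of $Z$ occur in $T_j$, and $T_j$ is defined for $\Lambda=\infty$ too.

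**Lemma 3.2.** *Fix $n$ and $r\ge1$, and let $P=P_{r\nu}$. The series $PTP=\sum_jPT_jP$ converges in $\|\cdot\|_n$, uniformly in $\Lambda\le\infty$, and*
$$\|PTP\|_n\le C\nu^2(r/A)^\gamma .$$

*Proof.* First consider the indices with $\lambda_j<\max(A,16r)$. By (6), their constants $e_j$ add up to at most $C\log(Ar\nu)\le C\nu^2(r/A)^\gamma$. If $\lambda_j<A$, then $\Pi_j=0$. There are at most $C(r/A)^\gamma$ indices with $A\le\lambda_j<16r$, and for each of them (7) gives
$$\|ZL^{-1}\phi_j\Pi_j\|_n\le C\nu^2\lambda_j\cdot4^{-j}\cdot\nu^2\lambda_j=C\nu^2 .$$

Now let $\lambda_j\ge\max(A,16r)$. Then $\Pi_jP=P$, and $\phi_jP$ maps to momenta $\frac7{16}2^j\le|p|\le\frac{17}{16}2^j$. Only $\phi_i$ with $|i-j|\le1$ can map these back to the range of $P$, and for such $i$ the projection $\Pi_i$ vanishes on them. Thus
$$PT_jP=e_jP-\sum_{|i-j|\le1}P\phi_iL^{-1}\phi_jP .$$
Let $u$ have $n$ phonons and let $u'$ have at most $n+2$. Assume $u=Pu$ and $u'=Pu'$, and write $\sigma_j=\sigma_j(r\nu)$. In the intermediate state $L^{-1}\le C4^{-j}$, so (7) gives
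$$\begin{aligned}|\langle u',a_i^*L^{-1}\phi_ju\rangle|&\le C\nu\,\sigma_i^{1/2}\|N_i^{1/2}u'\|\,\|u\|,\\ |\langle u',a_iL^{-1}a_ju\rangle|&\le C\nu\,\sigma_j^{1/2}\|N_j^{1/2}u\|\,\|u'\|.\end{aligned}\tag{9}$$
For the remaining term, (5) gives
$$(a_iL^{-1}a_j^*u)(p;\mathbf k)=\int\frac{\overline{v_i(k_0)}\,dk_0}{(p-k_0)^2+\nu^2+1}\Big[v_j(k_0)u(p;\mathbf k)+\sum_{l=1}^nv_j(k_l)\,u(p-k_0+k_l;k_0,\mathbf k\setminus k_l)\Big].$$
For $|p|\le r\nu$ the denominator is at least $4^j/C$.

The sum over $l$ is therefore bounded pointwise by $C4^{-j}\tilde a_j^*\tilde a_i|u|$, where the tilde means that $v$ is replaced by $|v|$. By (7), its matrix element is at most $C\nu\sigma_j^{1/2}\|N_j^{1/2}u'\|\|u\|$.

The first term in the bracket vanishes unless $i=j$. In that case it gives multiplication by a function of $p$ that differs from $e_j$ by at most
$$C\|v_j\|^2\,16^{-j}\,(2^j|p|+\nu^2)\le C(r\lambda_j^{-1}+\lambda_j^{-2}).$$
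These errors sum to at most $C\le C\nu^2(r/A)^\gamma$.

Finally we sum the terms of type (9) by the Cauchy–Schwarz inequality, using $\sum_jN_j=N$. By (6), the result is at most
$$C\nu^2\Big(\sum_{\lambda_j\ge A/2}\sigma_j\Big)^{1/2}\|u\|\|u'\|\le C\nu^2(r/A)^\gamma\|u\|\|u'\| .$$
The same estimates, restricted to large $j$, prove the uniform convergence. ∎

Let $l_0$ be the least integer with $4^{l_0}\ge A$. We split $T=T^++T^-$, where
$$T^+=\sum_{l\ge l_0}Q_lTQ_{\le l},\qquad T^-=Q_{<l_0}TQ_{<l_0}+\sum_{l\ge l_0}Q_{<l}TQ_l .$$
The dressing operator and its remainder are
$$\Gamma=L^{-1}(S+T^+),\qquad Y=T^--ZL^{-1}T^+ .\tag{10}$$
We write $\Gamma_\Lambda$, and so on, when the cutoff matters. From Section 4 on, a missing index on $\Gamma$, $J$ or $X$ means $\Lambda=\infty$.

**Proposition 3.3.** *For all $\Lambda\le\infty$,*
$$\|w^{1/2}\Gamma\|_n\le CA^{-1/2},\qquad\|Y\mathcal M^{-1}\|\le CA^{-\gamma/2}.\tag{11}$$
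*Hence, for large $A$, the operator $J=(1+\Gamma)^{-1}$ exists, and $\|BJB^{-1}\|\le2$ for $B=1$, $\mathcal N^{1/2}$, $\mathcal N$ and $\mathcal M$. Define*
$$X=L+Z+YJ\qquad\text{on }D(L)=D(H_0).$$
*If $\Lambda<\infty$, then $J_\Lambda D(L)=D(L)$ and*
$$(H_\Lambda+E_\Lambda+c)J_\Lambda=X_\Lambda\qquad\text{on }D(L).\tag{12}$$

*Proof.* Lemma 3.2 gives $\|Q_{\le l}TQ_{\le l}\|_n\le C\nu^2(2^l/A)^\gamma$. Summing over $l$, for $0\le s\le\frac32$,
$$\|w^sL^{-1}T^+\|_n\le CA^{(s-2-\gamma)/2},\qquad\|T^-w^{-1/2}\|_n\le C\nu^2A^{-\gamma/2}.$$
With $s=\frac12$ and Lemma 3.1(c) we obtain the bound on $\Gamma$. For $Y$, use $s=0$ with Lemma 3.1(a), and $s=\frac32$ with Lemma 3.1(b). The bounds on $J$ follow from the Neumann series.

For $\Lambda<\infty$, the operators $S$ and $T-E_\Lambda$ involve only bounded values of $L$. So $L\Gamma$ is bounded, and both $1+\Gamma$ and $J=1-\Gamma J$ preserve $D(L)$. For $\Phi\in D(L)$ and $\Psi=J\Phi$ we have $L\Psi=L\Phi-(S+T^+)\Psi$ and $Z\Psi=Z\Phi-Z\Gamma\Psi$. Therefore
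$$(L+S+Z+E_\Lambda)\Psi=(L+Z)\Phi+\big(E_\Lambda-ZL^{-1}S-T^+-ZL^{-1}T^+\big)\Psi=(L+Z)\Phi+Y\Psi.\qquad∎$$

**Lemma 3.4.** *Let $A$ be large. As $\Lambda\to\infty$, we have $J_\Lambda\to J_\infty$ and $X_\Lambda L^{-1}\to X_\infty L^{-1}$ strongly, and*
$$\|(J_\Lambda-J_\infty)\mathcal N^{-1}\|+\|\mathcal N^{-1}(X_\Lambda-X_\infty)L^{-1}\|\to0 .$$

*Proof.* The band operators $\Gamma$, $\mathcal M\Gamma\mathcal M^{-1}$, $ZL^{-1}$ and $Y\mathcal M^{-1}$ are bounded uniformly in $\Lambda$. They converge in every norm $\|\cdot\|_n$, because the series defining them converge uniformly in $\Lambda$ and each $\phi_j$ is eventually independent of $\Lambda$. The same is then true of their finite products.

For any such family $B_\Lambda$, both $(B_\Lambda-B_\infty)\mathcal N^{-1}$ and $\mathcal N^{-1}(B_\Lambda-B_\infty)$ tend to zero in norm. It remains to expand $J$ and $\mathcal MJ\mathcal M^{-1}$ in their Neumann series, which converge uniformly in $\Lambda$. ∎

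## 4 The construction of $H$ and its domain

Only the term $Z^{\rm lo}$ in $X$ is not small, and this is where $\kappa$ enters. To treat all couplings at once, we fix a phonon frequency $\theta\ge1$ with $\theta>\kappa$. Constants may depend on $\theta$. Put
$$X^0=p^2+\theta\mathcal N+Z^{\rm lo}.$$

**Lemma 4.1.** *There is $\beta\in(0,1)$ such that, for $A$ large, $c\ge c(A)$, $\Lambda\le\infty$ and $\Phi\in D(L)$,*
$$\operatorname{Re}\langle\mathcal N\Phi,X^0\Phi\rangle\ge\tfrac\beta2\|\mathcal Nw\Phi\|^2 .$$

*Proof.* Choose $\beta$ with $(1-\beta)(\theta-\beta)>\kappa$. Let $\chi$ be real and smooth, supported in $[-1,1]$, with $\sum_m\chi(\cdot-m)^2=1$. Put $\chi_m=\chi(\log_4\mathcal N-m)$ and $u_m=\chi_m\mathcal N^{1/2}\Phi$. Then $\sum_m\langle u_m,Lu_m\rangle=\|\mathcal Nw\Phi\|^2$.

For $n'=n\pm1$ we have
$$\sqrt{(n+c)(n'+c)}\,\sum_m\chi_m(n)\chi_m(n')=n'+c+O(1).$$
Lemma 3.1(a) therefore gives
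$$\Big|\langle\mathcal N\Phi,X^0\Phi\rangle-\sum_m\langle u_m,X^0u_m\rangle\Big|\le CAc^{-1}\|\mathcal N\Phi\|^2 .\tag{13}$$

On the support of $\chi_m$ we have $2^{m-1}\le\nu\le2^{m+1}$. Let $\Lambda_m=A2^{m-2}$. On these sectors $Z^{\rm lo}$ is the sum of $\phi(G_{\min(\Lambda,\Lambda_m)})$ and at most two terms $\phi_j1(2^j<A\mathcal N^{1/2})$ with $\lambda_j\ge A/4$. By Lemma 3.1(d), these two terms contribute at most $CA^{-\gamma}\langle u_m,Lu_m\rangle$ in absolute value. By Lemma A.1 with $s=1-\beta$ and $t=\theta-\beta$,
$$p^2+\theta\mathcal N+\phi(G_{\min(\Lambda,\Lambda_m)})\ge\beta L-\epsilon\Lambda_m^2-C_\epsilon .$$
Take $\epsilon=A^{-3}$ and $c\ge AC_\epsilon$. Since $\Lambda_m\le A\nu$, we obtain
$$\operatorname{Re}\langle u_m,X^0u_m\rangle\ge(\beta-CA^{-\gamma})\langle u_m,Lu_m\rangle .$$
Sum over $m$ and use (13). ∎

**Proposition 4.2.** *For $A$ large, $c\ge c(A)$ and $\Lambda\le\infty$, the operators*
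$$X_\Lambda+(\theta-1)\mathcal NJ_\Lambda\qquad\text{and}\qquad X_\Lambda+(\theta-1)(1+\Gamma_\Lambda^*)\mathcal N$$
*map $D(L)$ bijectively onto $\mathscr H$. Their inverses are bounded from $\mathscr H$ to $D(L)$, uniformly in $\Lambda$.*

*Proof.* Lemma 4.1, followed by Lemma 3.1(a), gives
$$\|\mathcal Nw\Phi\|\le C\|X^0\Phi\|,\qquad\|L\Phi\|\le\|X^0\Phi\|+\|Z^{\rm lo}\Phi\|\le CA^{1-\gamma}\|X^0\Phi\|.\tag{14}$$
By convexity, Lemma 4.1 remains true with $tZ^{\rm lo}$ in place of $Z^{\rm lo}$ for $0\le t\le1$, and so does (14). The operator at $t=0$ is bijective. By the method of continuity, so is $X^0$.

Each of the two operators in the proposition has the form
$$X^0+Z^{\rm hi}+YJ+(\theta-1)B,\qquad B=-\mathcal N\Gamma J\ \text{ or }\ B=\Gamma^*\mathcal N .$$
By Lemma 3.1(b), (11) and (14), the last three terms applied to $\Phi$ have total norm at most
$$CA^{-1}\|L\Phi\|+CA^{-\gamma/2}\|\mathcal Nw\Phi\|\le CA^{-\gamma/2}\|X^0\Phi\| .$$
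For large $A$, a Neumann series completes the proof. ∎

**Theorem 4.3.** *Assume (v4). Then $H_\Lambda+E_\Lambda$ converges in the strong resolvent sense to a self-adjoint operator $H$. For $A$ large and $c\ge c(A)$, the space*
$$\mathcal D:=(1+\Gamma)^{-1}D(H_0)$$
*equals $D(H)\cap D(N)$ and is a core of $H$, and $(H+c)(1+\Gamma)^{-1}=X$ on $D(H_0)$.*

*If $\kappa<1$, then $D(H)=\mathcal D$, the operator $H$ is bounded below, and the convergence holds in the norm resolvent sense.*

*Proof.* If $\kappa<1$ take $\theta=1$, and otherwise take any $\theta>\kappa$. Choose $A$ and $c(A)$ so that Proposition 4.2 holds for both $\theta$ and $1+4(\theta-1)$.

*Step 1: frequency $\theta$.* Let $K_\Lambda=H_\Lambda+E_\Lambda+(\theta-1)N$ and $X^\theta_\Lambda=X_\Lambda+(\theta-1)\mathcal NJ_\Lambda$. By (12), $(K_\Lambda+\theta c)J_\Lambda=X_\Lambda^\theta$. So $K_\Lambda+\theta c$ is invertible for every $c\ge c(A)$, which implies $K_\Lambda\ge-\theta c(A)$.

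Now fix $c$, and put $\mathcal R_\Lambda=J_\Lambda(X_\Lambda^\theta)^{-1}$ for $\Lambda\le\infty$. For finite $\Lambda$ this is $(K_\Lambda+\theta c)^{-1}$. It is self-adjoint and $\|\mathcal N\mathcal R_\Lambda\|\le C$, so $\|\mathcal R_\Lambda\mathcal N\|\le C$ as well. By Lemma 3.4,
$$\mathcal R_\Lambda-\mathcal R_\infty=(J_\Lambda-J)(X_\infty^\theta)^{-1}+\mathcal R_\Lambda(X_\infty^\theta-X_\Lambda^\theta)(X_\infty^\theta)^{-1}\longrightarrow0$$
in norm. Thus $\mathcal R_\infty$ is self-adjoint, nonnegative and injective, with range $\mathcal D\subset D(N)$. It equals $(K+\theta c)^{-1}$ for a self-adjoint operator $K\ge-\theta c$ with domain $\mathcal D$, and $K_\Lambda\to K$ in the norm resolvent sense.

The operator $\dot H=K-(\theta-1)N$ is symmetric on $\mathcal D$, and $(\dot H+c)J=X$. For $\kappa<1$ this proves the theorem, with $H=K$.

*Step 2: essential self-adjointness.* Let $\tilde H=J^*(\dot H+c)J=J^*X$, a symmetric operator on $D(L)$. With $\mu=4(\theta-1)$, the operator
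$$\tilde H+\mu\mathcal N=J^*\big(X+\mu(1+\Gamma^*)\mathcal N\big)$$
is symmetric and, by Proposition 4.2, surjective. Hence it is self-adjoint on $D(L)$. It is nonnegative, because $J^*\mathcal NJ\le4\mathcal N$ gives
$$\tilde H+\mu\mathcal N\ge J^*(K+\theta c)J\ge0 .$$
Let $M=\tilde H+\mu\mathcal N+1$. The closed graph theorem and Heinz's inequality give $L\le C'M$. Here $C'$ denotes constants that may depend on $A$ and $c$.

Consider the bounded operators $B$ for which $t\mapsto e^{itN}Be^{-itN}$ is Lipschitz in norm. They form an algebra that contains the bounded band operators and is closed under adjoints and inverses. It therefore contains $\tilde HL^{-1}$. By Heinz's inequality,
$$\pm\big(e^{itN}\tilde He^{-itN}-\tilde H\big)\le C'|t|L .$$
Differentiating the expectation in $\Phi\in D(L)$ at $t=0$, we find
$$|\operatorname{Im}\langle\tilde H\Phi,M\Phi\rangle|=\mu\,|\operatorname{Im}\langle\tilde H\Phi,N\Phi\rangle|\le C'\langle\Phi,M\Phi\rangle .$$
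Also $\|\tilde H\Phi\|\le C'\|M\Phi\|$. By Nelson's commutator theorem [RS, Theorem X.37], a symmetric operator satisfying these two bounds relative to a self-adjoint $M\ge1$ is essentially self-adjoint on $D(M)$. Since $J$ is bounded and boundedly invertible, $\dot H$ is essentially self-adjoint on $\mathcal D$. Let $H$ be its closure.

*Step 3: conclusion.* For $\Phi\in D(L)$, Lemma 3.4 and (12) give $J_\Lambda\Phi\to J\Phi$ and $(H_\Lambda+E_\Lambda)J_\Lambda\Phi\to HJ\Phi$. Hence $(H_\Lambda+E_\Lambda-i)^{-1}\to(H-i)^{-1}$ on the dense set $(H-i)\mathcal D$, and so strongly.

Finally, $H+(\theta-1)N$ on $D(H)\cap D(N)$ is a symmetric extension of the self-adjoint operator $K$. Therefore $D(H)\cap D(N)=\mathcal D$. ∎

## 5 Necessity of the stability condition

In the next two statements $v\in L^2_{\rm loc}$ is arbitrary, $\theta\ge1$, and the $\tau_\Lambda$ are arbitrary real numbers. We suppose that
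$$K_\Lambda:=p^2+\theta N+\phi(G_\Lambda)+\tau_\Lambda\to K\ \text{ in the strong resolvent sense},\qquad D(K)\subset D(N).\tag{15}$$
For compactly supported $f\in L^2$, let $W(f)=e^{a^*(f)-a(f)}$ be the Weyl operator on $\mathcal F$. It preserves $D(N)$, and $W(f)^*NW(f)=N+\phi(f)+\|f\|^2$. Put
$$V_f(x)=2\operatorname{Re}\int\bar v\,f\,e^{ikx}dk,\qquad f_y=e^{-iky}f .$$
The function $V_f$ is bounded and vanishes at infinity, and $V_{f_y}=V_f(\cdot-y)$.

**Lemma 5.1.** *Assume (15) and let $\Psi\in D(K)$.*

*(a) We have $W(f)\Psi\in D(K)$, and $W(f)^*KW(f)\Psi=(K+\theta\phi(f)+\theta\|f\|^2+V_f)\Psi$.*

*(b) Suppose that the $K_\Lambda$ are uniformly bounded below. Let $\chi(x)$ be real and bounded, with bounded derivatives up to order two. Then $\chi\Psi$ lies in the form domain of $K$, and*
$$\langle\chi\Psi,K\chi\Psi\rangle\le\operatorname{Re}\langle\chi^2\Psi,K\Psi\rangle+\||\nabla\chi|\Psi\|^2 .$$

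*Proof.* (a) Let $f(t)=e^{-it\theta}f$ and $W_t=W(f(t))=e^{-it\theta N}W(f)e^{it\theta N}$. For large $\Lambda$ we have $[K_\Lambda-\theta N,W_t]=V_{f(t)}W_t$ on $D(H_0)$. Hence
$$e^{-itK_\Lambda}W(f)=W_te^{-itK_\Lambda}-i\int_0^te^{i(s-t)K_\Lambda}V_{f(s)}W_se^{-isK_\Lambda}\,ds .$$
All operators here are uniformly bounded, so the identity passes to the limit $K$. Applied to $\Psi\in D(K)\subset D(N)$, its right side is differentiable at $t=0$. So $W(f)\Psi\in D(K)$, and
$$KW(f)\Psi=W(f)K\Psi+\theta[N,W(f)]\Psi+V_fW(f)\Psi .$$

(b) We may assume $K_\Lambda\ge1$. The vectors $\Psi_\Lambda=K_\Lambda^{-1}K\Psi$ converge to $\Psi$, and the IMS formula gives
$$\langle\chi\Psi_\Lambda,K_\Lambda\chi\Psi_\Lambda\rangle=\operatorname{Re}\langle\chi^2\Psi_\Lambda,K\Psi\rangle+\||\nabla\chi|\Psi_\Lambda\|^2 .$$
On the left use $K_\Lambda\ge K_\Lambda(1+\epsilon K_\Lambda)^{-1}$. Let $\Lambda\to\infty$ and then $\epsilon\to0$. ∎

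**Proposition 5.2.** *Assume (15).*

*(a) There are $t>0$ and $C$ such that $K\ge tN-C$.*

*(b) If the $K_\Lambda$ are uniformly bounded below, and $K\ge tN-C$ for some $t\ge0$, then $\kappa\le\max(\theta-t,0)$.*

*Proof.* (a) By the closed graph theorem, $\|N\Psi\|\le C(\|K\Psi\|+\|\Psi\|)$. By Heinz's inequality it suffices to show that $K$ is bounded below.

Let $-\lambda\in\sigma(K)$ with $\lambda>0$. Choose a unit vector $\Psi\in D(K)$ with $\|(K+\lambda)\Psi\|\le1$, and choose $f$ with $\theta\|f\|^2=\lambda$. As $|y|\to\infty$ we have $a(f_y)\Psi\to0$, $\|a^*(f_y)\Psi\|\to\|f\|$ and $V_{f_y}\Psi\to0$. By Lemma 5.1(a),
$$\|KW(f_y)\Psi\|\le1+\theta\|f\|+o(1),\qquad\|NW(f_y)\Psi\|\ge\|f\|^2-o(1).$$
Thus $\|f\|^2\le C(2+\theta\|f\|)$, which bounds $\lambda$.

(b) We average over translations, as in the binding argument of [GLL]. Fix a unit vector $\Psi\in D(K)$. Let $\chi\in C_0^\infty$ be real and normalized in $L^2$, and put $\chi_y=\chi(\cdot-y)$. Apply Lemma 5.1(b) to $W(f_y)\Psi$ and $\chi_y$. Use $K\ge tN-C$ on the left and Lemma 5.1(a) on the right, and integrate over $y$. Since
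$$\int|\langle\chi_y\Psi,\phi(f_y)\chi_y\Psi\rangle|\,dy\le2\|f\|\,\|N^{1/2}\Psi\|,$$
we obtain
$$\|\nabla\chi\|^2+\int\chi^2V_f\,dx+(\theta-t)\|f\|^2\ge-C(1+\|f\|),$$
with $C$ independent of $\chi$ and $f$.

For $\theta'>\max(\theta-t,0)$ it follows that
$$\|\nabla\chi\|^2+2\operatorname{Re}\langle v\hat\rho,f\rangle+\theta'\|f\|^2\ge-C',$$
where $\hat\rho$ is formed with $\chi$. Take $f=-v\hat\rho\,1(|k|\le R)/\theta'$ and let $R\to\infty$. This gives $\mathcal P(\chi)\le\theta'\|\nabla\chi\|^2+\theta'C'$. The bound extends to all normalized $\psi\in H^1$ by passing to $|\psi|$ and using density and Fatou's lemma. Hence $\kappa\le\theta'$. ∎

**Theorem 5.3.** *Assume (v4), and let $H$ and $\Gamma$ be as in Theorem 4.3. Then $D(H)=(1+\Gamma)^{-1}D(H_0)$ if and only if $\kappa<1$. If $\kappa>1$, then $H$ is not bounded below.*

*Proof.* Sufficiency is part of Theorem 4.3. The operators $K_\Lambda$ and $K=H+(\theta-1)N$ from its proof satisfy (15) and are uniformly bounded below.

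If $D(H)=\mathcal D$, then $H$ itself satisfies (15) with frequency one. Proposition 5.2(a) gives $H\ge tN-C$ with $t>0$, so $K\ge(\theta-1+t)N-C$. By part (b), $\kappa\le\max(1-t,0)<1$.

If $H$ is merely bounded below, the same argument with $t=0$ gives $\kappa\le1$. ∎

**Theorem 5.4.** *Let $v\in L^2_{\rm loc}(\mathbb R^d)$. Suppose that for some real numbers $\tau_\Lambda$ the operators $H_\Lambda+\tau_\Lambda$ converge in the norm resolvent sense to a self-adjoint operator with domain in $D(N)$. Then they are uniformly bounded below for large $\Lambda$, and $\kappa<1$.*

*If $d\ge2$ and $v$ is radial, such numbers exist if and only if $\kappa<1$. In that case the limit has domain $(1+\Gamma)^{-1}D(H_0)$.*

*Proof.* We first recall why $\sigma(H_\Lambda)+1\subset\sigma(H_\Lambda)$. Let $\Psi\in D(H_0)$ have finitely many phonons; such vectors form a core. For $\|f\|=1$,
$$(H_\Lambda-\lambda-1)a^*(f_y)\Psi=a^*(f_y)(H_\Lambda-\lambda)\Psi+\langle G_{\Lambda,x},f_y\rangle\Psi .$$
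As $|y|\to\infty$, the norm of the right side tends to $\|(H_\Lambda-\lambda)\Psi\|$, while $\|a^*(f_y)\Psi\|\to\|\Psi\|$. This proves the inclusion.

By Proposition 5.2(a) the limit is bounded below. Choose a compact interval of length two below its spectrum. By norm resolvent convergence, this interval contains no spectrum of $H_\Lambda+\tau_\Lambda$ for large $\Lambda$. By the inclusion just proved, there is no spectrum below it either. Proposition 5.2(a) and (b) now give $\kappa<1$.

For radial $v$ the converse follows from Lemma 2.1(b) and Theorem 4.3. Two self-adjoint limits differ only by a constant, so they have the same domain. ∎

## 6 The range of the Gross transform

Let $v$ be even and satisfy (v2). Then $\kappa=0$, and Theorem 4.3 describes $D(H)$. For $0<\Lambda_0<\Lambda\le\infty$ the Gross transform is
$$U_\Lambda=e^{a(B_\Lambda)-a^*(B_\Lambda)},\qquad B_\Lambda=-(1+k^2)^{-1}(G_\Lambda-G_{\Lambda_0}),$$
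and $U=U_\infty$. Put $\eta^2=\int_{|k|\ge\Lambda_0}|v|^2k^{-2}dk$. We use the following facts from [GW1], all proved there under the present assumptions.

1. $U_\Lambda\to U$ strongly, and $U_\Lambda D(H_0)=D(H_0)$ for $\Lambda<\infty$ (Section 3 and Lemma 3.1).
2. For $\Lambda<\infty$, on $D(H_0)$,
$$U_\Lambda H_\Lambda U_\Lambda^*=H_{\Lambda_0}-2a^*(kB_\Lambda)\cdot p-2p\cdot a(kB_\Lambda)+\phi(kB_\Lambda)^2+C_\Lambda,$$
where the constants $C_\Lambda$ converge and $|C_\Lambda|\le C\eta^2$ (Proposition 3.2).
3. As maps from $D(H_0^{1/2})$ to its dual, the operators $a(G_\Lambda-G_{\Lambda_0})$ converge in norm to a limit $\hat a$ of norm at most $C\eta$ (Lemma 2.1, applied to $v$ and $iv$).
4. If form perturbations of $H_0$ have relative bound less than one and converge in the norm of forms on $D(H_0^{1/2})$, the associated operators converge in the norm resolvent sense to the operator of the limiting form (Theorem A.1).

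**Theorem 6.1.** *Let $v$ be even and satisfy (v2). Then $D(H)=U^*D(H_0)$ if and only if there is a constant $C$ such that*
$$\int_{|k-q|\le R}|v(k)|^2dk\le CR^2\qquad\text{for all }q\in\mathbb R^d,\ R\ge1.\tag{16}$$

*Proof.* Changing $\Lambda_0$ multiplies $U$ by a commuting Gross transform with finite cutoff. So $U^*D(H_0)$ does not depend on $\Lambda_0$, and we may take $\eta$ small.

Since $\|kB_\Lambda\|\le\eta$, facts 1, 2 and 4 show that $H'=U(H-E_\infty)U^*$ is the operator of the limiting form in fact 2. We have
$$p\cdot a(kB_\Lambda)=a(kB_\Lambda)\cdot p-a(G_\Lambda-G_{\Lambda_0})-a(B_\Lambda).$$
Hence that form acts on $\Psi\in D(H_0)$ as
$$H_0\Psi+2\hat a\Psi+V\Psi,\tag{17}$$
where
$$V=\phi(G_{\Lambda_0})-2\phi(kB_\infty)\cdot p+2a(B_\infty)+\phi(kB_\infty)^2+C_\infty .$$
With $L$ and $w$ as in Section 3 and $c$ large, $\|VL^{-1}\|\le C\eta+C(\Lambda_0)c^{-1/2}$. Thus $\Psi\in D(H_0)$ belongs to $D(H')$ exactly when $\hat a\Psi\in\mathscr H$, and then $H'\Psi$ is given by (17).

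Suppose $D(H')=D(H_0)$. The closed graph theorem gives $\|\hat a\Psi\|\le C\|(H_0+1)\Psi\|$. Let $m$ be the integral of $|v|^2$ over the set $\{|k-q|\le R,\ |k|>\Lambda_0\}$. If $m>0$, let $f$ be the normalized restriction of $v$ to this set. Take
$$\Psi=\psi\otimes f^{\otimes n},\qquad n=\lceil R^2\rceil,$$
where $\psi$ is normalized, supported in $|x|\le1/R$, and satisfies $\|\Delta\psi\|\le CR^2$. On the support of $\psi$ we have $|\int\bar vfe^{ikx}dk|\ge\cos(1)\sqrt m$. Hence $\cos(1)\sqrt{nm}\le CR^2$, which implies (16).

Conversely, assume (16) and put $\mathcal B=2\hat aL^{-1}$. Lemma 2.2 gives $\|\hat aQ_l\|_n\le C2^l\nu^2$. Summing over $l$, we get $\|\mathcal Bw^{1/2}\|\le C$, with $C$ independent of $\Lambda_0$ and $c$. This bound need not be small. However, fact 3 gives $\|w^{-1}\mathcal B\|\le C\eta$. By the Cauchy–Schwarz inequality, $\|w^{-1/2}\mathcal B\|\le C\eta^{1/2}$, and so
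$$\|\mathcal B^2\|\le\|\mathcal Bw^{1/2}\|\,\|w^{-1/2}\mathcal B\|\le C\eta^{1/2}.$$
For small $\eta$, the inverse $(1+\mathcal B)^{-1}=(1-\mathcal B)(1-\mathcal B^2)^{-1}$ therefore exists and is uniformly bounded. So $1+\mathcal B+VL^{-1}$ is invertible for $\eta$ small and $c$ large.

By (17), $D(H_0)\subset D(H')$, and $H'+c$ maps $D(H_0)$ onto $\mathscr H$. A surjective symmetric operator is self-adjoint, so $D(H')=D(H_0)$. ∎

Condition (16) lies strictly between (v3) and (v2) within this class. Indeed, (v3) clearly implies (16). Let $f_j$ be the normalized indicator function of the union of the two unit balls centred at $\pm q_j$, where $q_j=(4^j,0,\dots,0)$ and $j\ge1$. Then $v=\sum_jf_j$ satisfies (v2) and (16) but not (v3). The form factor $v=\sum_j2^jf_j$ satisfies (v2) but not (16). For the latter, formula (2) is false while Theorem 4.3 applies.

## Appendix A. A semiclassical lower bound

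The following is a qualitative version of the argument of Lieb and Thomas [LT].

**Lemma A.1.** *Assume (v4), and let $s,t>0$ satisfy $st>\kappa$. For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $\Lambda\in[1,\infty)$,*
$$sp^2+tN+\phi(G_\Lambda)\ge-\epsilon\Lambda^2-C_\epsilon .$$

*Proof.* By the IMS formula and translation invariance, it suffices to consider vectors supported in $|x|\le b/\Lambda$. The localization error is at most $\epsilon\Lambda^2/2$ for a suitable $b=b(\epsilon)$.

Let $\pi$ be the orthogonal projection in $L^2(\mathbb R^d)$ onto the span of the functions $k^\alpha v(k)1(|k|\le\Lambda)$ with $|\alpha|\le m$. Since $\|G_{\Lambda,x}\|\le C\Lambda$, Taylor's formula gives
$$\|(1-\pi)G_{\Lambda,x}\|\le C\Lambda\,\frac{b^{m+1}}{(m+1)!}\qquad(|x|\le b/\Lambda).$$
For $m=m(\epsilon)$ large, completing the square yields, on this ball,
$$t\,d\Gamma(1-\pi)+\phi((1-\pi)G_{\Lambda,x})\ge-\epsilon\Lambda^2/2 .$$

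For the finitely many remaining modes we use the coherent states $|z\rangle$, $z\in\operatorname{ran}\pi$, with the measure $dz$ normalized so that they resolve the identity:
$$sp^2+t\,d\Gamma(\pi)+\phi(\pi G_\Lambda)=\int\big(sp^2+V_z+t\|z\|^2-t\operatorname{rank}\pi\big)\otimes|z\rangle\langle z|\,dz .$$
Here $V_z$ is defined as in Section 5. For normalized $\psi$,
$$\langle\psi,(sp^2+V_z+t\|z\|^2)\psi\rangle\ge s\|\nabla\psi\|^2-\mathcal P(\psi)/t\ge-C,$$
because $st>\kappa$. The rank of $\pi$ is bounded in terms of $m$ and $d$ alone. ∎

## Appendix B. A stable form factor that cannot be renormalized

Let $f_j$ and $q_j$ be as at the end of Section 6.

**Proposition B.1.** *The form factor $v=\sum_jj^{-1/4}4^jf_j$ has $\kappa=0$. For no choice of $\tau_\Lambda$ does $H_\Lambda+\tau_\Lambda$ converge in the norm resolvent sense to a self-adjoint operator with domain in $D(N)$.*

*Proof.* Lemma 2.1(a) gives $\kappa=0$. Suppose that $K_\Lambda=H_\Lambda+\tau_\Lambda$ has such a limit $K$. By Theorem 5.4 we may assume $K_\Lambda\ge1$.

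Let $b_j=a(f_j)$. For large $\Lambda$ we have $[b_j,K_\Lambda]=b_j+h_j$, where
$$h_j(x)=j^{-1/4}4^j\cos(q_j\cdot x)\,\zeta(x).$$
Here $\zeta$ is the mean of $e^{-ikx}$ over $|k|\le1$. It is real and nonzero almost everywhere. For $s\ge0$, on $D(N^{1/2})$,
$$b_j(K_\Lambda+s)^{-1}=(K_\Lambda+s+1)^{-1}\big(b_j-h_j(K_\Lambda+s)^{-1}\big).$$
Since $b_j$ is closed, the same identity holds for $K$.

Let $\Psi=K^{-1}u$, where $u\ne0$ has no phonons. Two applications of the identity give
$$b_j^2\Psi=2(K+2)^{-1}h_j(K+1)^{-1}h_j\Psi .$$
By the Riemann–Lebesgue lemma, $\|h_j\Psi\|^2\ge C^{-1}j^{-1/2}4^{2j}$ for large $j$. By Lemma 5.1(b), $\langle h_j\Psi,(K+1)h_j\Psi\rangle\le Cj^{-1/2}4^{4j}$. The Cauchy–Schwarz inequality now yields
$$\tfrac12\langle(K+2)\Psi,b_j^2\Psi\rangle=\langle h_j\Psi,(K+1)^{-1}h_j\Psi\rangle\ge\frac{\|h_j\Psi\|^4}{\langle h_j\Psi,(K+1)h_j\Psi\rangle}\ge\frac1{C\sqrt j}.$$
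Hence $\sum_j\|b_j^2\Psi\|^2=\infty$. But the $f_j$ are orthonormal, so this sum is at most $\|N\Psi\|^2<\infty$, a contradiction. ∎
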